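\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcounter{pp}
\newcommand{\pp}[1]{\par\medskip\refstepcounter{pp}\noindent\textbf{\S\thepp.\ #1}\ }
\newtheorem*{observation}{Observation}
\newtheorem*{main}{Main theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title{Harmonic level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which submanifolds of Euclidean space can be moved by a diffeomorphism onto components of a level set of a harmonic map?
We show that the two evident obstructions are the only ones.
In codimension at least two, and for surfaces in $\RR^3$ taken up to diffeomorphism, we also determine the possible whole level sets.
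\end{abstract}

\section*{Introduction}

\pp{}\label{p:obs}
Fix $n\ge 2$. Maps and manifolds are $C^\infty$-smooth.
A submanifold of $\RR^n$ is assumed to be a closed subset of positive codimension.
It may be disconnected, and it has no boundary unless we allow one explicitly.
Two submanifolds are \emph{equivalent} if a diffeomorphism of $\RR^n$ takes one to the other.

A map $u\colon\RR^n\to\RR^m$ is \emph{regular} if $0$ is its regular value; we write $Z(u)=u^{-1}(0)$.
A submanifold of codimension $m$ will be called \emph{nodal} if it is a union of components of $Z(u)$ for a regular harmonic map $u\colon\RR^n\to\RR^m$.

\begin{observation}
Let $L$ be equivalent to a nodal submanifold. Then
\begin{enumerate}
\item[(i)] the normal bundle of $L$ is trivial, and
\item[(ii)] if $L$ is a hypersurface, then none of its components is compact.
\end{enumerate}
\end{observation}

\pp{}\label{p:main}
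Motivated by a question of Lee Rubel, Alberto Enciso and Daniel Peralta-Salas \cite{EP} considered the problem of characterizing the hypersurfaces that are equivalent to nodal ones.
They showed that these include the nonsingular algebraic hypersurfaces without compact components.
They also treated a class of \emph{tentacled} submanifolds, whose ends have a prescribed shape, and intersections of level sets.
To our knowledge, the problem has remained open for submanifolds with arbitrary ends.

\begin{main}
A submanifold $L\subset\RR^n$ is equivalent to a nodal one if and only if it meets conditions (i) and (ii).

Moreover, given a positive continuous function $\eps$ on $\RR^n$, the diffeomorphism $\Phi$ can be chosen so that $|\Phi(x)-x|<\eps(x)$ for all $x$.
\end{main}

Every hypersurface in $\RR^n$ is two-sided.
So \textit{a hypersurface is equivalent to a nodal one exactly when it has no compact components}.
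It may have a Cantor set of ends, infinite topology at each end, and wild knotting at infinity.

\pp{Whole zero sets.}\label{p:whole}
In the main theorem, as in \cite{EP}, the set $Z(u)$ may have extra components.
The next three statements get rid of them.

\begin{thmA}
For a submanifold $L\subset\RR^n$ of codimension $m\ge 2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L=Z(f)$ for a regular smooth map $f\colon\RR^n\to\RR^m$;
\item[(b)] $L$ is the boundary of a submanifold with trivial normal bundle;
\item[(c)] $L$ is equivalent to $Z(u)$ for a regular harmonic map $u\colon\RR^n\to\RR^m$.
\end{enumerate}
\end{thmA}

For instance, let $M$ be a stably parallelizable manifold, say an exotic sphere or an exotic $\RR^4$.
For large $n$, the product $M\times[0,\infty)$ embeds properly in $\RR^n$ with trivial normal bundle.
Hence $M$ is diffeomorphic to the whole zero set of a regular harmonic map.

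Michael Berry and Mark Dennis \cite{BD} studied knotted zero lines of monochromatic waves.
Every link is known to appear among the components of such a zero set \cite{EHP}.
Separating a knot from the other zero lines is an additional difficulty; see \cite{DK}.

\begin{thmB}
Let $k>0$. Every link in $\RR^3$ is equivalent to the whole zero set of a regular solution $\psi\colon\RR^3\to\mathbb{C}$ of $\Delta\psi+k^2\psi=0$.
\end{thmB}

\begin{thmC}
A surface is diffeomorphic to the whole zero set of a regular harmonic function on $\RR^3$ if and only if it is orientable and has no compact components.
\end{thmC}

Theorem C says nothing about the position of the surface in $\RR^3$; see \S\ref{p:question}.

\pp{About the proofs.}
The general scheme comes from \cite{EP}: solve the equation near $L$, approximate by a global solution, and check that the zero set survives.
The trouble is that on a noncompact set the approximation theorem (\S\ref{p:approx}) gives only a constant error, while the geometry of $L$ may degenerate arbitrarily fast.

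Here we borrow the notion of a uniformly thick tube from Anton Petrunin's construction of tubed embeddings \cite{P}, though none of its statements.
There, all local steps are made at one scale with the same constants, and a global theorem is applied at the end; the outcome is a tube of constant thickness.
An arbitrary submanifold has no such tube, but it acquires one if length is measured in a slowly varying unit (\S\S\ref{p:scale}--\ref{p:tube}).
A similar change of scale was used by Robert Greene \cite{G}.
In this tube, one barrier function controls the local solution everywhere, and a large factor makes the constant error harmless (\S\ref{p:key}).
The main theorem follows in \S\ref{p:assemble}.

Like the embedding in \cite{P}, the maps in Theorems A and B are direct sums in which the last summand repairs the defects of the others (\S\S\ref{p:restrict}--\ref{p:B}).
This summand has to be controlled only on the zero set of the others, which resembles the removal of singularities of Mikhael Gromov and Yakov Eliashberg \cite{GE}.
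Theorem C is proved in \S\S\ref{p:bands}--\ref{p:C} by applying the same trick in the plane.

\section*{Observation}

\pp{Proof of the observation in \S\ref{p:obs}.}
Both conditions are preserved by diffeomorphisms, so assume that $L$ is nodal.
The gradients of the coordinates of $u$ trivialize the normal bundle.
A compact hypersurface in $Z(u)$ would bound a bounded domain.
By the maximum principle, $u$ would vanish in this domain, which contradicts regularity.
\qed

\section*{Approximation on closed sets}

\pp{}\label{p:approx}
From now on, we fix $k\ge0$, put $P=\Delta+k^2$, and call $u$ a \emph{solution} if $Pu=0$.
The case $k>0$ is needed only for Theorem B.

A \emph{hole} of a closed set is a bounded component of its complement.
A closed set $E\subset\RR^n$ is an \emph{Arakelyan set} if it has no holes and, for every closed ball $K$, the union of the holes of $E\cup K$ is bounded.

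\begin{theorem}
Let $v$ be a solution in a neighborhood of an Arakelyan set $E$.
Then there is a solution $u$ on $\RR^n$ such that $|u-v|\le 1$ on $E$.
\end{theorem}

For $k=0$, this is a theorem of Paul Gauthier, Myron Goldstein and Wellington Ow \cite{GGO1,GGO2}; see also \cite{Ga}.
For $k>0$, Runge's method of pushing poles works as well, and we recall it.

\begin{proof}[Proof for $k>0$]
Let $G$ be a real radial fundamental solution of $P$; it tends to $0$ at infinity together with its derivatives.

Suppose that $B$ and $B'$ are overlapping open balls and $\phi$ is a test function in $B$.
Then, on the complement of $B\cup B'$, the function $G*\phi$ is a uniform limit of functions $G*\phi'$, where $\phi'$ are test functions in $B'$.
Indeed, let $\mu$ be a finite measure on this complement that annihilates all $G*\phi'$.
The function $G*\mu$ is analytic in $B\cup B'$ and vanishes in $B'$.
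So it vanishes in $B$, and $\mu$ annihilates $G*\phi$.
It remains to apply the Hahn--Banach theorem.

Choose a cutoff $\chi$ that equals $1$ near $E$ and is supported in the domain of $v$.
Write $P(\chi v)=\sum_{j\ge1}\phi_j$, where the $\phi_j$ are test functions in a locally finite family of small balls $B_j\subset\RR^n\setminus E$.

Take an exhaustion by closed balls $K_1\subset K_2\subset\cdots$ such that the holes of $E\cup K_i$ lie in $K_{i+1}$.
Any point outside $E\cup K_{i+1}$ can be joined to a point outside $K_{i+2}$ by a path that avoids $E\cup K_i$.
Hence there are chains of balls $B_j=B_j^1,B_j^2,\dots$ in $\RR^n\setminus E$ such that consecutive balls overlap and the whole family $\{B_j^i\}$ is locally finite.

Starting with $\phi_j^1=\phi_j$, choose test functions $\phi_j^i$ in $B_j^i$ so that
\[|G*(\phi_j^i-\phi_j^{i+1})|\le 2^{-i-j}\quad\text{outside } B_j^i\cup B_j^{i+1}.\]
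The series $w=\sum_{i,j\ge1}G*(\phi_j^i-\phi_j^{i+1})$ converges locally uniformly.
We have $Pw=P(\chi v)$, and $|w|\le1$ on $E$.
Take $u=\chi v-w$.
\end{proof}

\section*{Tubes}

\pp{Scales.}\label{p:scale}
Given a positive continuous function $\omega$ on $\RR^n$, there is a smooth function $\eta>0$ such that
\[\eta+|\nabla\eta|+|\Delta\eta|<\omega.\]
One can take $\eta=\sum c_j\chi_j$, where $\{\chi_j\}$ is a locally finite partition of unity with compact supports and the constants $c_j>0$ are small.

We say that a statement holds \emph{for every fine scale} $\eta$ if there is $\omega$ such that it holds whenever $\eta$ meets this inequality.
We always assume that $\eta^4<\frac1{10}$ and $|\nabla(\eta^4)|<\frac1{10}$.

The function $\eta^4$ is our unit of length.
The letter $C$ will denote constants that depend only on $n$ and on the dimension of the target.

\pp{}\label{p:tube}
A submanifold $V\subset\RR^n$, possibly with boundary, is \emph{admissible} if none of its components is a compact hypersurface without boundary.
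Let $\rho$ be the distance function to $V$. Given a scale $\eta$, put
\[T=\{\rho\le\eta^4\},\qquad E=\{\rho\le2\eta^4\},\qquad W=\{\rho<3\eta^4\}.\]
These are tubes of constant thickness if length is measured in the unit $\eta^4$.
For every fine scale, the closure of $W$ lies in any neighborhood of $V$ given in advance.

\medskip
\noindent\textbf{Lemma.}
\textit{If $V$ is admissible, then $E$ is an Arakelyan set for every fine scale.}

\begin{proof}
First, $V$ has no holes.
Suppose $\Omega$ is a hole; then the frontier of its closure $\bar\Omega$ is a nonempty compact subset of $V$.
It contains no point at which $V$ fails to separate $\RR^n$ locally.
So $V$ is a hypersurface, and the frontier consists of interior points of $V$ that have exactly one side in $\Omega$.
This set is open in $V$.
Therefore it is a union of compact components without boundary, a contradiction.

We may assume that each point in a neighborhood of $\bar W$ has a unique nearest point in $V$.
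Then $\rho$ is $C^1$-smooth on $W\setminus V$, and its gradient lines are unit-speed segments \cite[4.8]{F}.
For $0\le c\le3$, the function $\rho-c\eta^4$ strictly increases along these segments.
In particular, $E$ is bounded by a $C^1$-smooth hypersurface.

Moving along the segments, we get a retraction of $\RR^n\setminus V$ to $\{\rho\ge\frac52\eta^4\}$.
It shifts points by less than $1$, and the track of a point outside $E$ stays outside $E$.
Since $V$ has no holes, neither has $E$.

Let $K$ be a closed ball, and let $\Sigma$ be a larger concentric sphere.
Each point of $\Sigma$ has a neighborhood $N$, disjoint from $K$, such that $N\setminus E$ is connected or empty.
So only finitely many holes of $E\cup K$ meet $\Sigma$.
Every hole of $E\cup K$ touches $K$, since $E$ has no holes.
Hence all the remaining holes lie inside $\Sigma$.
\end{proof}

\section*{Solutions in a tube}

\pp{Proposition.}\label{p:key}
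\textit{Let $V$ be admissible, and let $f\colon\RR^n\to\RR^m$ be a smooth map.
Then for every fine scale $\eta$ there is a regular solution $u\colon\RR^n\to\RR^m$ such that
\[|\eta^6u-f|\le C\eta^6\quad\text{and}\quad|\nabla(\eta^6u-f)|\le C\eta^2\quad\text{on } T.\]}

The first error is much smaller than the radius $\eta^4$ of the tube.
Also, $\eta^6u$ has the same zeros as $u$.

\begin{proof}
All estimates below are made for each coordinate separately.
Put $g=\eta^{-6}f$. Then
\[\eta^8Pg=\eta^2Pf-12\eta\langle\nabla\eta,\nabla f\rangle+(42|\nabla\eta|^2-6\eta\Delta\eta)f.\]
So, for every fine scale,
\begin{equation}\label{eq:g}
|Pg|\le\eta^{-8}.
\end{equation}

\smallskip\noindent\textit{Barrier.}
Extend $V$ slightly beyond its boundary, and let $r$ be the distance to the extension.
Near $V$, the function $r^2$ is smooth, $r\le\rho$, and $|\nabla(r^2)|=2r$.
On $V$, the Laplacian $\Delta(r^2)$ equals twice the codimension.
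So we may assume that $\Delta(r^2)\ge\frac32$ in $W$.

Consider the function
\[\beta=10-\eta^{-8}r^2.\]
In $W$ we have $1\le\beta\le10$ and
\[\eta^8P\beta=-\Delta(r^2)+\frac{16}{\eta}\langle\nabla\eta,\nabla(r^2)\rangle
-r^2\Bigl(\frac{72|\nabla\eta|^2}{\eta^2}-\frac{8\Delta\eta}{\eta}\Bigr)+k^2\eta^8\beta.\]
Since $r<3\eta^4$, the last three terms are small. Thus, for every fine scale,
\begin{equation}\label{eq:beta}
P\beta\le-\eta^{-8}\quad\text{in } W.
\end{equation}

\smallskip\noindent\textit{Local solution.}
Exhaust $W$ by smooth open sets $W_j$ with compact closures in $W$.
Since $\beta$ is a positive strict supersolution, $P$ obeys the maximum principle in $W_j$, and the Dirichlet problem there is solvable.
Let $Pw_j=Pg$ in $W_j$ and $w_j=0$ on $\partial W_j$.
By \eqref{eq:g} and \eqref{eq:beta}, we have $|w_j|\le\beta\le10$.

By the interior estimates, a subsequence converges to a function $w$ on $W$ with $Pw=Pg$ and $|w|\le10$.
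So $v=g-w$ is a solution in $W$.

\smallskip\noindent\textit{Global solution.}
By \S\ref{p:approx} and \S\ref{p:tube}, there is a solution $u$ on $\RR^n$ with $|u-g|\le11$ on $E$.
The map
\[(x,a,b)\mapsto u(x)+a\cos(kx_1)+b\sin(kx_1),\qquad a,b\in\RR^m,\]
is a submersion.
By Sard's theorem, it defines a regular solution for almost all $(a,b)$.
Taking $a$ and $b$ small, we may assume that $u$ is regular and that $h=u-g$ satisfies $|h|\le12$ on $E$.

\smallskip\noindent\textit{Gradient.}
We have $\Delta h=-Pg-k^2h$, so we may assume that $|\Delta h|\le2\eta^{-8}$ on $E$.
Take $x\in T$ and put $\delta=\eta(x)^4$.
In the ball of radius $\delta/2$ centered at $x$, the function $\eta^4$ differs from $\delta$ by at most $\delta/20$.
In particular, this ball lies in $E$.
The gradient estimate for the Poisson equation \cite[Theorem 3.9]{GT}, applied in this ball, gives
\[|\nabla h(x)|\le C\bigl(\delta^{-1}\sup|h|+\delta\sup|\Delta h|\bigr)\le C\eta(x)^{-4}.\]
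Since $\eta^6u-f=\eta^6h$, both inequalities follow.
\end{proof}

\section*{Proof assembling}

\pp{}\label{p:assemble}
We will need the following slight extension of the main theorem.

\medskip
\noindent\textbf{Proposition.}
\textit{Let $V$ be an admissible submanifold of codimension $m$, possibly with boundary, and suppose its normal bundle is trivial.
Then there are a regular solution $u\colon\RR^n\to\RR^m$ and a diffeomorphism $\Phi$ of $\RR^n$ such that $\Phi(V)\subset Z(u)$.
Given a positive continuous function $\eps$, we may assume that $|\Phi(x)-x|<\eps(x)$.}

\begin{proof}
Adding a collar, we get an admissible submanifold $V_1$ that contains $V$ in its interior.
An orthonormal normal frame defines tubular coordinates $(p,t)$ near $V_1$, where $t\in\RR^m$.
Choose a smooth map $f\colon\RR^n\to\RR^m$ that equals $t$ near $V_1$.
Apply \S\ref{p:key} to $V_1$ and $f$, and put $F=\eta^6u$.

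For $p\in V_1$, consider the normal disc $D_p=\{|t|\le\frac12\eta(p)^4\}$.
If the scale is fine, then $D_p$ lies in $T$ and in the region where $f=t$.
So on $D_p$ we have
\[|F-t|\le C\eta(p)^6,\qquad|\partial_tF-\mathrm{id}|\le C\eta(p)^2.\]
Therefore $t\mapsto t-F(p,t)$ is a contraction of $D_p$ into itself.
Its fixed point $\sigma(p)$ is the only zero of $u$ in $D_p$, and $|\sigma(p)|\le C\eta(p)^6$.
By the implicit function theorem, $\sigma$ is smooth.

Let $\theta\colon\RR^m\to[0,1]$ be a fixed bump function supported in $\{|t|<\frac12\}$ with $\theta(0)=1$.
Let $\chi\colon V_1\to[0,1]$ be a cutoff that equals $1$ on $V$ and vanishes near $\partial V_1$.
Set
\[\Phi(p,t)=\bigl(p,\ t+\chi(p)\,\theta(t/\eta(p)^4)\,\sigma(p)\bigr),\]
and extend $\Phi$ by the identity.
The $t$-derivative of the added term is at most $C\eta(p)^2<1$.
So $\Phi$ restricts to a diffeomorphism of each disc $D_p$, and it is a diffeomorphism of $\RR^n$.
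It maps $V$ into $Z(u)$ and moves the points of $D_p$ by at most $C\eta(p)^6$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Suppose $L$ meets (i) and (ii).
Apply the proposition with $V=L$ and $k=0$.
The submanifold $\Phi(L)$ is closed in $Z(u)$ and has the same dimension.
Hence it is a union of components.
The converse is the observation.
\end{proof}

\section*{Whole zero sets}

\pp{Lemma.}\label{p:restrict}
\textit{Let $S$ be an admissible submanifold without boundary, and let $0$ be a regular value of a smooth function $h\colon S\to\RR$.
Then there is a solution $u\colon\RR^n\to\RR$ such that $0$ is a regular value of $u|_S$ and
\[Z(u)\cap S=\Phi(h^{-1}(0))\]
for a diffeomorphism $\Phi$ of $\RR^n$ that preserves each component of $S$.}

\begin{proof}
Choose a tubular neighborhood of $h^{-1}(0)$ in $\RR^n$ with coordinates $(p,t,y)$ such that $S=\{y=0\}$ and $h=t$ on $S$.
Here $p\in h^{-1}(0)$, the vector $y$ is normal to $S$, and $|t|,|y|\le\tau(p)$ for a smooth function $\tau>0$.

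Extend $h$ to $\RR^n$ and apply \S\ref{p:key}.
The restriction $F$ of $\eta^6u$ to $S$ can be made arbitrarily close to $h$ in the strong $C^1$ topology.
So we may assume that $\partial_tF>0$ on the collar $\{|t|\le\tau(p)\}\subset S$, and that $F$ has the same sign as $h$ outside $\{|t|<\tau(p)/100\}$.

Then the zeros of $F$ are regular, and they form a graph $t=\sigma(p)$ with $|\sigma|<\tau/100$.
Define $\Phi$ by shifting the coordinate $t$ as in \S\ref{p:assemble}.
\end{proof}

\pp{Proof of Theorem A.}\label{p:A}
Evidently, (c) implies (a).

Assume (a), and let $e$ be a regular value of $f/|f|$ on $\RR^n\setminus L$.
The inverse image under $f$ of the ray $[0,\infty)\cdot e$ is a submanifold with boundary $L$ and trivial normal bundle.
This gives (b).

Assume (b), say $L=\partial V$.
Discard the components of $V$ that have no boundary; after that, $V$ is admissible.
By \S\ref{p:assemble} with $k=0$, after applying a diffeomorphism we may assume that
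\[V\subset S=Z(u')\]
for a regular harmonic map $u'\colon\RR^n\to\RR^{m-1}$.

The submanifold $S$ is admissible.
For $m\ge3$ this holds because $S$ is not a hypersurface, and for $m=2$ it follows from the observation.
Further, $V$ is a closed domain in $S$ with boundary $L$.
So there is a function $h\colon S\to\RR$ that is negative in the interior of $V$, positive outside $V$, and has nonzero differential along $L$.

Let $u''$ be the harmonic function provided by \S\ref{p:restrict}.
Then $u'\oplus u''$ is regular, and its zero set $Z(u'')\cap S$ is equivalent to $L$.
\qed

\pp{Proof of Theorem B.}\label{p:B}
Let $V$ be a compact orientable Seifert surface of the link, with no closed components.
After scaling and translating, we may assume that it lies in the slab $0<x_1<1/k$.
Let $A$ be the union of the planes $x_1\in\frac1k\ZZ$.

Repeat the proof in \S\ref{p:assemble} with one change: apply \S\ref{p:key} to $V_1\cup A$, taking $f=1$ near $A$.
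We get a regular solution $u'$ that is positive on $A$ and whose zero set $S$ contains $\Phi(V)$.

Suppose $S$ has a compact component.
Then $\RR^3\setminus S$ has a bounded component $D$, and $u'$ is a Dirichlet eigenfunction of $D$ with eigenvalue $k^2$.
The planes of $A$ are connected, unbounded and disjoint from $S$, so they miss $D$.
Thus $D$ lies in a slab of width $1/k$, and its first eigenvalue is at least $\pi^2k^2$, a contradiction.

So $S$ is admissible.
Choose $u''$ as in \S\ref{p:A}, and take $\psi=u'+iu''$.
\qed

\section*{Surfaces}

\pp{Discs and bands.}\label{p:bands}
Let $b$ be a regular harmonic function on $\RR^2$.
By the observation, $Z(b)$ is a locally finite union of disjoint properly embedded lines.
They cut the plane into open discs.
The discs and the lines are the vertices and the edges of a tree $\Gamma$.

Assign to each line $\ell$ a number $\nu(\ell)\in\{0,1,2,3\}$.
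By \S\ref{p:restrict}, there is a harmonic function $a$ on $\RR^2$ whose restriction to each line $\ell$ has exactly $\nu(\ell)$ zeros, all of them simple.
Consider the harmonic function
\[u(z,s)=a(z)+s\,b(z)\]
on $\RR^2\times\RR$.
It is regular: where $b\ne0$, we have $\partial_su\ne0$, and at a zero of $u$ with $b=0$, the derivative of $u$ along the line does not vanish.

The surface $Z(u)$ consists of the graphs $s=-a/b$ over the discs and the vertical lines over the common zeros of $a$ and $b$.
Near a common zero, $(a,b)$ are coordinates in the plane, and $Z(u)$ is parametrized by
\[(b,s)\mapsto(a,b,s)=(-sb,b,s).\]
So a neighborhood of the vertical line is a band joining two adjacent discs.
The Jacobian of its projection to the plane changes sign at $b=0$; that is, the band has a half-twist.

Remove from $\Gamma$ the edges with $\nu=0$.
The remaining subtrees correspond to the components of $Z(u)$.
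List the vertices of one such subtree so that every initial segment of the list is connected.
The component is then exhausted by compact surfaces $N_1\subset N_2\subset\cdots$, each in the interior of the next.
Here $N_j$ consists of $j$ discs and of $\nu(\ell)$ half-twisted bands for each line $\ell$ between them.
If the subtree is finite, then the sequence continues by adding collars.

The next disc is attached by $\nu$ parallel bands to an arc of one boundary circle $\gamma$ of $N_j$.
The closure of $N_{j+1}\setminus N_j$ consists of annuli along the other circles and one piece along $\gamma$.
Tracing the boundary shows what this piece is.
\begin{itemize}
\item If $\nu=1$, it is an annulus.
\item If $\nu=2$, it is a pair of pants. One of the new circles runs along the rest of $\gamma$, and the other runs along the free boundary of the new disc.
\item If $\nu=3$, it is a torus with two holes.
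\end{itemize}

\pp{Proof of Theorem C.}\label{p:C}
Necessity follows from the observation.

Let $M$ be a connected noncompact orientable surface.
It has an exhaustion by compact surfaces $M_0\subset M_1\subset\cdots$ of the following form.
The surface $M_0$ is a disc.
Each step attaches one piece to each boundary circle; all these pieces are annuli, except at most one, which is a pair of pants or a torus with two holes.
Such an exhaustion is obtained by subdividing a canonical one \cite{AS}.

Let us record the exhaustion by a labeled tree, in which every boundary circle is \emph{owned} by a vertex.
The root owns $\partial M_0$, and annuli do not change ownership.
Suppose that a pair of pants or a torus is attached to a circle owned by $v$.
Then we join $v$ to a new vertex $v'$ by an edge labeled $2$ or $3$, respectively.
In the first case, the two new circles are owned by $v$ and $v'$.
In the second case, the new circle is owned by $v$.
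If $M$ is disconnected, we do this for each component and join the first root to the other roots by edges labeled $0$.

The resulting countable tree is the adjacency tree of a locally finite family of disjoint lines in the plane.
Indeed, list its edges so that each comes after the edges between it and the first root.
As the $j$th line, take the smoothed boundary of the set
\[\{\,|z|>j,\ \arg z\in I_j\,\},\]
where the arc $I_j$ lies inside the arc of the parent and is disjoint from the arcs of the siblings.

By the main theorem, we may assume that these lines belong to $Z(b)$ for a regular harmonic function $b$.
On these lines, let $\nu$ be the label.
On all other lines of $Z(b)$, put $\nu=1$.
Each vertex $v$ of the labeled tree now corresponds to a region of the plane, and the discs in this region form a subtree of $\Gamma$ on whose edges $\nu=1$.

Construct $u$ as in \S\ref{p:bands}, and fix a component of $M$.
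List the corresponding discs, starting in the region of the root, so that the labeled lines are crossed in the order of the steps of the exhaustion.
Between these crossings, add discs of the regions already entered, so that each disc eventually appears.

By induction and \S\ref{p:bands}, each surface $N_j$ is a copy of some $M_i$ with collars attached.
Moreover, if $v$ owns a circle, then all uncrossed lines that border the listed discs of its region lie along this circle.
So every pair of pants and every torus is attached to the required circle.
The two exhaustions thus consist of the same pieces glued in the same pattern, up to annuli.
Extending an orientation-preserving diffeomorphism piece by piece, we identify $M$ with $Z(u)$.
\qed

\section*{Final remarks}

\pp{}
Our solutions come with no bound on their growth.
The factor $\eta^{-6}$ depends on how fast the submanifold degenerates, and outside the tube the approximation theorem gives no control at all.
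In particular, we do not claim that the waves in Theorem B are bounded.

\pp{Question.}\label{p:question}
\textit{Is every hypersurface in $\RR^n$ without compact components equivalent to the whole zero set of a regular harmonic function?}

\medskip
The main theorem gives this up to extra components, and Theorem A gives the analog in higher codimension.
For $n=3$, Theorem C gives the right diffeomorphism type, but its method cannot give every position.
Indeed, the set $\{a+sb>0\}$ projects onto an open subset of the plane with convex fibers, so its components have free fundamental groups; the same holds for the opposite sign.
A test case, which we leave open, is the boundary of a tube around a knotted line in $\RR^3$.

\end{document}
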